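\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bn}{\mathbb{N}}

\begin{document}
\begin{center}
{\Large\bf On the arithmetical rank of toric varieties\\[2pt] in different characteristics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1truecm
\noindent
{\footnotesize{\bf Abstract} Barile constructed simplicial toric varieties of codimension $n$ in $2n$-space which require $n$ equations in one characteristic $p$, and from $2n-2$ to $2n$ equations in the others. We prove that the exact number is $2n-2$. More generally, suppose that an affine toric variety of codimension $c$ is defined by $c$ binomials in characteristic $p$, and that their exponent matrix has rank $r$ modulo $p$. We show that $2c-r$ equations suffice in every characteristic, and that for a large class of varieties this number is optimal in every characteristic other than $p$. We also find all $N,c,e$ for which some simplicial toric variety of codimension $c$ in $N$-space requires $c$ equations in characteristic $p$ and $e$ equations in all the others.}

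\section*{Introduction}
The {\it arithmetical rank} $\ara V$ of an affine variety $V\subset K^N$, where $K$ is an algebraically closed field, is the smallest number of polynomials whose zero set is $V$. When this number is $\codim V$, one calls $V$ a {\it set-theoretic complete intersection}. A toric variety can be considered over all fields at once, and its arithmetical rank may change with the characteristic. Barile and Lyubeznik \cite{BL} found simplicial toric varieties of codimension 2 that are set-theoretic complete intersections in a single characteristic $p$. For every $n\geq3$, Barile \cite{B1} then gave a class of simplicial toric varieties $Y\subset K^{2n}$ of codimension $n$ such that $\ara Y=n$ in characteristic $p$, while
$$2n-2\leq\ara Y\leq 2n$$
in the other characteristics. She left the exact value open for $n\geq4$. A related class in $K^N$, for which $\ara\geq N-2$, appears in \cite{B2}, where the exact value is left open for $N\geq7$.

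We settle both questions. We give $2n-2$ explicit equations for $Y$, so that $\ara Y=2n-2$, and we show that the varieties of \cite{B2} have arithmetical rank $N-2$ (Corollaries \ref{corY} and \ref{corhigh}).

The value $2n-2$ is an instance of a general rule, which is our main result. Let $V$ be any affine toric variety of codimension $c$, simplicial or not, which is defined by $c$ binomials in characteristic $p$. Let $r$ be the rank modulo $p$ of the matrix of their exponent vectors. Then
$$\ara V\leq 2c-r\qquad\mbox{in every characteristic.}$$
Equality holds in all characteristics other than $p$ whenever the exponent vectors are primitive and each of the $2c$ monomials contains an indeterminate of its own (Corollary \ref{cormain}). These statements follow from Theorems \ref{upper} and \ref{lower}, which allow several primes at once.

We also determine the whole range of the phenomenon found in \cite{BL} and \cite{B1}. For $1\leq c\leq N-2$, there is a simplicial toric variety of codimension $c$ in $K^N$ with arithmetical rank $c$ in characteristic $p$ and $e$ in all other characteristics if and only if
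$$c\leq e\leq\min\{2c-1,\,N-2\}$$
(Corollary \ref{corrange}). Thus the jump from $n$ to $2n-2$ is the largest possible in codimension $n$ in $K^{2n}$. Moreover, the arithmetical rank can drop by prescribed amounts at any finite set of primes (Corollary \ref{corprimes}).

The toric varieties defined by $c$ binomials in characteristic $p$ were characterized by Barile, Morales and Thoma \cite{BMT2}; see \cite{MT} for lattice ideals. In the simplicial case with $c=2$, three equations suffice over every field \cite{BMT}. In higher codimension, binomials alone do not give the bounds above: by \cite{B1}, outside characteristic $p$ one needs $2n-2+\binom{n-2}{2}$ of them to define $Y$. Our explicit equations are sums of binomials, formed in the manner of Schmitt and Vogel \cite{SV} and of Bruns and Schw\"anzl \cite{BS}. For the general upper bound we first obtain $V$ as a connected component of a zero set, and then remove the other components by a method of Boraty\'nski \cite{Bo}. The lower bounds rest on local cohomology, in place of the \'etale cohomology used in \cite{B1}, \cite{B2} and \cite{BL}.

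\section{Preliminaries}
Let $R=K[X_1,\dots,X_N]$. A {\it binomial} is a difference of two distinct monomials. For $w\in\bz^N$, with positive and negative parts $w^+,w^-$, we put $B_w=X^{w^+}-X^{w^-}$ and call $w$ its {\it exponent vector}. A vector is {\it primitive} if its entries have greatest common divisor 1.

A {\it toric variety} of codimension $c\geq1$ is the zero set $V\subset K^N$ of all $B_w$ with $w\in L$, where $L\subset\bz^N$ is a subgroup of rank $c$ and $\bz^N/L$ is torsion free. We keep $L$ fixed and let $K$ vary. The variety is {\it simplicial} if it has a parametrization
\begin{equation}\label{simp}
x_j=u_j^{d_j}\quad(j=1,\dots,n),\qquad y_i=u^{a_i}\quad(i=1,\dots,c),
\end{equation}
where $N=n+c$, $d_j\geq1$ and $a_i\in\bn^n\setminus\{0\}$. The map (\ref{simp}) is finite, and $V$ is its image.

The varieties of \cite{B1} are the following. Let $n\geq3$ and $q\geq2$, and let $a,d,b_i,\gamma_i$ $(i=1,\dots,n-2)$ be positive integers such that
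\begin{itemize}
\item[(I)] every $\gamma_i$ is prime to $q$;
\item[(II)] $\gcd(a,d)=1$;
\item[(III)] $q=ag+dh$ for some $g,h\in\bn$.
\end{itemize}
Then $Y\subset K^{2n}$ is parametrized by
\begin{equation}\label{Y}
Y:\left\{\begin{array}{ll}
x_i=u_i,\quad y_i=u_i^{b_i}t^{\gamma_i}&(i=1,\dots,n-2),\\[2pt]
x_{n-1}=t^q,\quad x_n=u^a,\quad y_{n-1}=u^d,\quad y_n=tu.&
\end{array}\right.
\end{equation}
In \cite{B1} the number $q$ is a prime power; here it is arbitrary. The degenerate case where some $b_i$ is zero is discussed after Corollary \ref{corY}.

\medskip
We return to an arbitrary toric variety $V$. We say that binomials $B_k=B_{v_k}$, with $v_1,\dots,v_c\in L$, form a {\it frame} of $V$ if the following holds for {\it some} algebraically closed field $K_0$ and some integer $\nu\geq1$: for every common zero $P\in K_0^N$ of the $B_k$, the point $(P_1^\nu,\dots,P_N^\nu)$ lies on $V$. This notion does not depend on $K$. There are two basic examples.
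\begin{itemize}
\item[(a)] Suppose that $c$ binomials define $V$ in characteristic $p$. Cancel the common factor of the two monomials in each of them. The resulting binomials still define $V$, so they form a frame, with $\nu=1$.
\item[(b)] Let $V$ be given by (\ref{simp}), and let $B_i=y_i^{n_i}-M_i$ vanish on $V$, where $n_i\geq1$ and $M_i$ is a monomial in $x_1,\dots,x_n,y_1,\dots,y_{i-1}$. Given a common zero $P$, choose $u$ with $u_j^{d_j}=x_j(P)$ for all $j$. By induction, $y_i(P)=\zeta_iu^{a_i}$ with $\zeta_i^{n_1\cdots n_i}=1$. Hence the $B_i$ form a frame, with $\nu=n_1\cdots n_c$.
\end{itemize}

Fix a frame, and let $Z\subset K^N$ be its zero set. For every prime $\ell$ put
$$\delta_\ell=c-(\mbox{rank of }v_1,\dots,v_c\mbox{ modulo }\ell).$$
Consider the group
$$\Psi=\Big\{\psi\in(\bq/\bz)^c\ \Big|\ \sum_k\psi_kv_k=0\mbox{ in }(\bq/\bz)^N\Big\}.$$
For $S\subset\{1,\dots,c\}$, let $\Psi_S$ be the subgroup where $\psi_k=0$ for all $k\notin S$. For $\psi\in\Psi$, let $w(\psi)=\sum\lambda_kv_k\in L$, where $\lambda_k\in[0,1)$ represents $\psi_k$.

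Let $m_k$ be the product of the indeterminates occurring in $B_k$, and let $m_S=\prod_{k\in S}m_k$. For $P\in Z$ set
$$S(P)=\{k\mid m_k(P)\neq0\},\qquad\Psi_P=\Psi_{S(P)}.$$
Since $P^{v_k}=1$ for $k\in S(P)$, we have a homomorphism
$$\chi_P:\Psi_P\longrightarrow K^*,\qquad\psi\mapsto P^{w(\psi)}.$$
The next lemma compares $V$ and $Z$ on each coordinate torus, as is customary for lattice ideals (cf.\ \cite{KMT}).

\begin{lemma}\label{frame}
\begin{itemize}
\item[(i)] The vectors $v_k$ are linearly independent. The group $\Psi$ is finite, and its Sylow $\ell$-subgroup is minimally generated by $\delta_\ell$ elements.
\item[(ii)] A point $P\in Z$ lies on $V$ if and only if $\chi_P$ is trivial.
\item[(iii)] If the frame defines $V$ in characteristic $p$, then $\delta_\ell=0$ for all $\ell\neq p$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P\in Z$ and $T=\{j\mid P_j\neq0\}$. If $k\notin S(P)$, then both monomials of $B_k$ vanish at $P$. Let $\gamma\in\bz^T$ be orthogonal to all $v_k$ with $k\in S(P)$, and let $s\in K_0^*$. The point of $K_0^N$ with coordinates $s^{\gamma_j}$ for $j\in T$, and 0 elsewhere, is a zero of the frame. Hence its coordinatewise $\nu$-th power is a zero of $B_w$ for every $w\in L$.

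Taking $\gamma=0$, we see that either both monomials of $B_w$ vanish at $P$, or $\supp w\subset T$. In the second case $s^{\nu\gamma\cdot w}=1$ for all $s$ and $\gamma$ as above. Thus $\gamma\cdot w=0$ for all such $\gamma$, and $w$ is a rational combination of the $v_k$ with $k\in S(P)$.

For $P=(1,\dots,1)$ this shows that the $v_k$ are a basis of $L\otimes\bq$. So $\Psi\simeq L/L_0$, where $L_0=\sum\bz v_k$. The elements of $\Psi$ killed by $\ell$ correspond to the linear relations among the $v_k$ modulo $\ell$. This proves (i).

For arbitrary $P\in Z$ we have shown that $P\in V$ if and only if $P^w=1$ for every $w\in L$ in the rational span of the $v_k$, $k\in S(P)$. This is (ii).

Finally, let $\chr K=p$ and suppose that $\delta_\ell>0$ for some $\ell\neq p$. Then there is a nontrivial homomorphism $L/L_0\to K^*$. It extends to $\bz^N/L_0$, because $K^*$ is divisible, and the extension is a point of $Z\cap(K^*)^N$ outside $V$. This proves (iii).
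\end{proof}

Fix an integer $D$ greater than the absolute values of all entries of all $w(\psi)$. If $W$ is a subgroup of $\Psi_S$ whose order is invertible in $K$, we define the Laurent polynomial
$$\varepsilon_W=\frac1{|W|}\sum_{\psi\in W}X^{w(\psi)}.$$
Then $m_S^D\varepsilon_W$ is a polynomial divisible by $m_S$. For $P\in Z$ with $W\subset\Psi_P$ we have
\begin{equation}\label{eps}
\varepsilon_W(P)=\left\{\begin{array}{ll}1&\mbox{if $\chi_P$ is trivial on $W$,}\\0&\mbox{otherwise.}\end{array}\right.
\end{equation}

\section{The defining equations}
We begin with the variety $Y$ of (\ref{Y}), for which the equations can be written down directly. Put $m=n-1$ and $z=x_{n-1}$. By (II) there are $g',h'\in\bn$ such that $\kappa=ag'+dh'$ is prime to $q$. By (I) there are positive integers $s_{ij}$ $(1\leq i<j\leq m)$ for which the exponents of $z$ below are integers. The following binomials vanish on $Y$:
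\begin{align*}
F&=y_{n-1}^a-x_n^d,\\
E_{ii}&=y_i^q-x_i^{qb_i}z^{\gamma_i}&&(i<m),\\
E_{ij}&=y_i^{s_{ij}}y_j-x_i^{s_{ij}b_i}x_j^{b_j}z^{(s_{ij}\gamma_i+\gamma_j)/q}&&(i<j<m),\\
E_{im}&=y_i^{s_{im}}y_n^{\kappa}-x_i^{s_{im}b_i}x_n^{g'}y_{n-1}^{h'}z^{(s_{im}\gamma_i+\kappa)/q}&&(i<m),\\
E_{mm}&=y_n^q-zx_n^gy_{n-1}^h.
\end{align*}
Up to the choice of exponents, they are the binomials of \cite{B1}, Section 2. We add the entries of the triangular array $(E_{ij})$ along its antidiagonals:
$$A_s=\sum_{\substack{1\leq i\leq j\leq m\\ i+j=s}}E_{ij}\qquad(s=2,\dots,2n-2).$$

\begin{proposition}\label{explicit}
In every characteristic, $Y$ is the zero set of the $2n-2$ polynomials $F,A_2,\dots,A_{2n-2}$.
\end{proposition}
\begin{proof}
We evaluate all polynomials at a fixed common zero. From $F=0$ and (II) we get $u\in K$ with $x_n=u^a$ and $y_{n-1}=u^d$.

Suppose that $i<m$ and $E_{ii}=0$. If $y_i=0$, then $x_iz=0$, and hence $E_{ij}=0$ for all $j>i$. If $y_i\neq0$, then by (I) there is $t\in K$ with $z=t^q$ and $y_i=x_i^{b_i}t^{\gamma_i}$. For this $t$,
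\begin{equation}\label{factor}
E_{ij}=y_i^{s_{ij}}(y_j-x_j^{b_j}t^{\gamma_j})\quad(i<j<m),\qquad
E_{im}=y_i^{s_{im}}(y_n^\kappa-(tu)^\kappa).
\end{equation}

We claim that all $E_{ij}$ vanish. Otherwise choose $E_{ij}\neq0$ with $i+j$ minimal and, subject to this, with $i$ minimal. Since $A_{i+j}=0$, there is another summand $E_{kl}\neq0$, and $i<k\leq l<j$. In particular $l<m$. By minimality, $E_{ii}=E_{ik}=E_{il}=0$. As $E_{ij}\neq0$, we have $y_i\neq0$. Now (\ref{factor}) gives $y_k=x_k^{b_k}t^{\gamma_k}$ and $y_l=x_l^{b_l}t^{\gamma_l}$, where $t^q=z$. Hence $E_{kl}=0$, a contradiction.

Assume that $y_i\neq0$ for some $i<m$, take the least such $i$, and choose $t$ as above. Then $y_j=x_j^{b_j}t^{\gamma_j}$ for all $j<m$. Indeed, for $j>i$ this follows from (\ref{factor}), and for $j<i$ we have $x_j=y_j=0$, because $z\neq0$. Moreover $y_n^\kappa=(tu)^\kappa$ and $y_n^q=(tu)^q$, so $y_n=tu$. Thus the point lies on $Y$.

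Now assume that $y_i=0$, and hence $x_iz=0$, for all $i<m$. If $u\neq0$, put $t=y_n/u$. If $u=0$, let $t$ be any $q$-th root of $z$. In both cases $E_{mm}=0$ gives $z=t^q$ and $y_n=tu$. Since $y_i=0=x_i^{b_i}t^{\gamma_i}$ for $i<m$, the point lies on $Y$.
\end{proof}

\section{Upper bounds for the arithmetical rank}
In this section $V$ is a toric variety with a fixed frame. We need a form of Boraty\'nski's theorem \cite{Bo}, and we recall its proof. It uses two results, both of which can be found in \cite{L}. By the Quillen--Suslin theorem, finitely generated projective $R$-modules are free. By a theorem of Suslin, if $(f_1,\dots,f_s)$ is a unimodular row over a commutative ring, then $(f_1,\dots,f_{s-1},f_s^{(s-1)!})$ is the first row of an invertible matrix.

\begin{lemma}\label{bor}
If $V$ is open and closed in the zero set of $f_1,\dots,f_s\in R$, then $\ara V\leq s$.
\end{lemma}
\begin{proof}
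Choose $e\in R$ which is 0 on $V$ and 1 on the rest of the zero set. The row $(f_1,\dots,f_s)$ is unimodular over $R_{e(1-e)}$. So $f'=(f_1,\dots,f_{s-1},f_s^{(s-1)!})$ is the first row of an invertible matrix $C$ over this ring. Glue $R_{1-e}^s$ to $R_e^s$ by $\xi\mapsto C\xi$, obtaining a projective $R$-module of rank $s$. The linear form $f'$ on $R_{1-e}^s$ and the first projection on $R_e^s$ glue to a linear form on this module. Its image is an ideal with zero set $V$. The module is free, so this ideal has $s$ generators.
\end{proof}

The main step treats one prime at a time.

\begin{proposition}\label{key}
Let $\ell\neq\chr K$ be a prime with $\delta=\delta_\ell>0$. Let $\Phi$ be the Sylow $\ell$-subgroup of $\Psi$, and put
$$Z_\ell=\{P\in Z\mid\chi_P\mbox{ is trivial on }\Phi\cap\Psi_P\}.$$
There are $\delta$ polynomials whose zero set in $Z$ contains $Z_\ell$ as an open and closed subset.
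\end{proposition}
\begin{proof}
{\it The polynomials.} Write $|\Phi|=\ell^h$. Let $W$ be a nonzero subgroup of $\Phi$. Denote its order by $\ell^{\lambda(W)}$, so that $1\leq\lambda(W)\leq h$. Its $k$-th projection is a cyclic subgroup of $\bq/\bz$, whose order we denote by $\ell^{e_k(W)}$. Put
$$\alpha_k(W)=\left\{\begin{array}{ll}0&\mbox{if }e_k(W)=0,\\ 8D\cdot4^{he_k(W)-\lambda(W)}&\mbox{if }e_k(W)>0.\end{array}\right.$$
The nonzero values are at least $8D$. For nonzero subgroups $U,W$ we have
\begin{equation}\label{small}
4\alpha_k(U)\leq\alpha_k(W)\quad\mbox{if}\quad
\left\{\begin{array}{l}e_k(U)<e_k(W),\mbox{ or}\\ e_k(U)=e_k(W)\mbox{ and }\lambda(U)>\lambda(W).\end{array}\right.
\end{equation}
Define
$$M_W=\prod_km_k^{\alpha_k(W)},\qquad\iota_W=\varepsilon_{\ell W}-\varepsilon_W,\qquad f_W=M_W\iota_W\in R.$$
Call $W$ {\it active} at $P\in Z$ if $W\subset\Psi_P$ and $\chi_P(W)$ has order exactly $\ell$. By (\ref{eps}), $f_W(P)=M_W(P)\neq0$ if $W$ is active at $P$, and $f_W(P)=0$ otherwise. If $\chi_P$ is nontrivial on $\Phi\cap\Psi_P$, then some cyclic subgroup is active at $P$. Hence $Z_\ell$ is the zero set in $Z$ of all the $f_W$. Our $\delta$ polynomials are
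$$\theta_i=\sum_{\lambda(W)\equiv i\ ({\rm mod}\ \delta)}f_W\qquad(i=1,\dots,\delta).$$
(This grouping imitates the labelling of the vertices of an affine building by types.)

\smallskip\noindent
{\it Products of two summands.} Let $J$ be the ideal generated by the $f_W$ in the reduced coordinate ring $K[Z]$. We claim that
\begin{equation}\label{cube}
f_Wf_{W'}\in J^3\qquad\mbox{if }W\neq W'\mbox{ and }\lambda(W)\equiv\lambda(W')\pmod\delta.
\end{equation}
We may assume that $W$ and $W'$ are both active at some point $P_0$, since otherwise the product is zero. We construct a nonzero subgroup $U\subset W+W'$ which is active wherever $W$ and $W'$ both are, and such that
\begin{equation}\label{dominate}
4\alpha_k(U)\leq\max\{\alpha_k(W),\alpha_k(W')\}\qquad\mbox{for all }k.
\end{equation}

If neither of $W,W'$ contains the other, take $U=W+W'$. It is active wherever $W$ and $W'$ are, because $K^*$ has only one subgroup of order $\ell$. It is strictly larger than both, and $e_k(U)=\max\{e_k(W),e_k(W')\}$. So (\ref{dominate}) follows from (\ref{small}).

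Otherwise we may assume that $W\subset W'$, and we take $U=W+\ell W'$. Since $W\subset U\subset W'$, it is active wherever $W$ and $W'$ are. We show that $U\neq W$. If not, then $W/\ell W'$ is a proper subspace of the $\mathbb{F}_\ell$-vector space $W'/\ell W'$, whose dimension is at most $\delta$. This subspace is nonzero, because $\chi_{P_0}$ is trivial on $\ell W'$ but not on $W$. Hence $0<\lambda(W')-\lambda(W)<\delta$, against the congruence in (\ref{cube}). Therefore $\lambda(U)>\lambda(W)$. Now $e_k(U)=\max\{e_k(W),e_k(W')-1\}$ is either equal to $e_k(W)$ or smaller than $e_k(W')$. So (\ref{dominate}) again follows from (\ref{small}).

Let $S$ be the set of all $k$ such that $e_k(W+W')>0$. By (\ref{dominate}), the number $\alpha_k(W)+\alpha_k(W')-3\alpha_k(U)$ is at least $2D$ for $k\in S$. It is zero for $k\notin S$. Thus
$$G=\iota_W\iota_{W'}M_WM_{W'}/M_U^3$$
is a polynomial, and it is a multiple of $(m_S^D\iota_W)(m_S^D\iota_{W'})$. We have $f_Wf_{W'}=Gf_U^3$ on $Z$. Indeed, both sides equal $M_WM_{W'}$ at the points where $W$ and $W'$ are both active, and both sides vanish at the other points. This proves (\ref{cube}).

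\smallskip\noindent
{\it Conclusion.} Let $\bar J$ be the image of $J$ in $K[Z]/(\theta_1,\dots,\theta_\delta)$. Multiply $f_W$ by the sum $\theta_i$ in which it occurs. By (\ref{cube}) we obtain $f_W^2\in\bar J^3$. If $\mu$ is the number of the $f_W$, every product of $\mu+1$ of them has a repeated factor, so $\bar J^{\mu+1}=\bar J^{\mu+2}$. By Nakayama's lemma there is $e\in\bar J$ with $(1-e)\bar J^{\mu+1}=0$. On the zero set of the $\theta_i$ in $Z$, the function $e$ is 0 at the points of $Z_\ell$ and 1 at all other points.
\end{proof}

\begin{theorem}\label{upper}
For every toric variety $V$ of codimension $c$ and every frame of $V$,
$$\ara V\leq c+\sum_{\ell\neq\chr K}\delta_\ell.$$
\end{theorem}
\begin{proof}
Take the $c$ binomials of the frame together with the polynomials of Proposition \ref{key}, for each of the finitely many primes $\ell\neq\chr K$ with $\delta_\ell>0$. A homomorphism to $K^*$ is trivial on every element whose order is a power of $\chr K$. So, by Lemma \ref{frame}, $V$ is the intersection of $Z$ with the sets $Z_\ell$. Hence $V$ is open and closed in the zero set of the chosen polynomials, and Lemma \ref{bor} applies.
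\end{proof}

For simplicial varieties we shall also need two bounds that do not involve the $\delta_\ell$. The use of powers of the characteristic in the second one follows \cite{Moh} and \cite{BMT}.

\begin{proposition}\label{simplicial}
Let $V\subset K^N$ be a simplicial toric variety of dimension $n$ and codimension $c$.
\begin{itemize}
\item[(i)] In every characteristic, $\ara V\leq2c-1$.
\item[(ii)] If $\chr K>0$ and $n\geq2$, then $\ara V\leq N-2$.
\end{itemize}
\end{proposition}
\begin{proof}
Given a frame, put $g_S=m_S^D(1-\varepsilon_W)$, where $W$ consists of the elements of $\Psi_S$ whose order is invertible in $K$. For $P\in Z$ we have $g_S(P)\neq0$ if and only if $S\subset S(P)$ and $\chi_P$ is nontrivial on $\Psi_S$. So all $g_S$ vanish on $V$, and $g_{S(P)}(P)\neq0$ for $P\in Z\setminus V$.

(i) Use the frame $y_i^{n_i}-M_i$, where $M_i$ is a monomial in $x_1,\dots,x_n$ and $n_i$ is minimal. The exponent vectors are primitive, so $\Psi_S=0$ whenever $|S|\leq1$. Add to the frame the $c-1$ polynomials $\sum_{|S|=j}g_S$, for $j=2,\dots,c$. If $P\in Z\setminus V$, then $|S(P)|\geq2$, and the sum with $j=|S(P)|$ has exactly one nonzero term at $P$.

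(ii) Let $\ell=\chr K$. In (\ref{simp}), order the $a_i$ by nondecreasing size of support. Let $\Lambda_i\subset\bz^n$ be generated by the vectors $d_j{\bf e}_j$ with $j\in\supp a_i$, and the vectors $a_k$ with $k<i$ and $\supp a_k\subset\supp a_i$. Here ${\bf e}_j$ denotes a standard basis vector. Let $n_i$ be the order of $a_i$ modulo $\Lambda_i$.

Write $\ell^sn_ia_i$ as an integer combination of these generators, with the coefficients of the $a_k$ lying between 0 and $d_1\cdots d_n$. For large $s$ the remaining coefficients are positive. This gives a binomial $B_i=y_i^{\ell^sn_i}-M_i$, and the $B_i$ form a frame of type (b). For $P\in Z$ let $J(P)=\{j\mid x_j(P)\neq0\}$. By the description of $P$ given in (b), $S(P)=S_{J(P)}$, where $S_J=\{i\mid\supp a_i\subset J\}$.

We claim that $P\in V$ if $J=J(P)$ has at most two elements. Suppose, inductively, that $u\in K^n$ satisfies $x_j(P)=u_j^{d_j}$ for all $j$ and $y_k(P)=u^{a_k}$ for $k<i$. Since $\chr K=\ell$, the equation $B_i(P)=0$ gives $y_i(P)=\zeta u^{a_i}$ with $\zeta^{n_i}=1$. If $\supp a_i\not\subset J$, then $y_i(P)=0=u^{a_i}$.

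Otherwise let $\Lambda$ be generated by the $d_j{\bf e}_j$ with $j\in J$ and the $a_k$ with $k<i$ and $\supp a_k\subset J$. If $\supp a_i=J$, then $\Lambda=\Lambda_i$. If not, then $a_1,\dots,a_i$ all lie on coordinate axes, and $\Lambda$ meets the axis of $a_i$ in $\Lambda_i$. In both cases $a_i$ has order $n_i$ modulo $\Lambda$. So there is a homomorphism $\omega:\bz^n/\Lambda\to K^*$ with $\omega(a_i)=\zeta$. Replacing each $u_j$ with $\omega({\bf e}_j)u_j$ completes the inductive step and proves the claim.

Now add to the frame the $n-2$ polynomials
$$\sum_{|J|=j}\ g_{S_J}\prod_{k\in J}x_k\qquad(j=3,\dots,n).$$
If $P\in Z\setminus V$, the sum with $j=|J(P)|$ has exactly one nonzero term at $P$.
\end{proof}

\section{A lower bound for the arithmetical rank}
Let $X\subset K^M$ be a nonempty closed set, with ideal $I$ in the polynomial ring $R'$ of $K^M$. We write $\cd X$ for the largest $i$ such that the local cohomology module $H^i_I(R')$ is nonzero. The following facts are standard; we refer to \cite{BrS} for the results used in the proof.

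\begin{lemma}\label{cd}
\begin{itemize}
\item[(i)] $\codim X\leq\cd X\leq\ara X$.
\item[(ii)] If $\varphi:K^{M'}\to K^M$ is a polynomial map and $\varphi^{-1}(X)\neq\emptyset$, then $\cd\varphi^{-1}(X)\leq\cd X$.
\item[(iii)] $\cd(X\times X')=\cd X+\cd X'$.
\item[(iv)] Let $X=X_1\cup X_2$, where $X_1,X_2$ are closed, $X_1\cap X_2=\{0\}$, and the origin is isolated in neither of them. Then $\cd X\geq M-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is well known. For (ii), note that $H^i_I$ vanishes on all modules for $i>\cd X$, and use independence of the base ring. Part (iii) is the K\"unneth formula for \v{C}ech complexes. For (iv), localize at the origin the Mayer--Vietoris sequence
$$H^{M-1}_I(R')\to H^M_{I_1+I_2}(R')\to H^M_{I_1}(R')\oplus H^M_{I_2}(R'),$$
where $I_j$ is the ideal of $X_j$. The middle term is nonzero, and the last term becomes zero by the Hartshorne--Lichtenbaum theorem.
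\end{proof}

We also use a consequence of the description of the local cohomology of subspace arrangements by \`Alvarez Montaner, Garc\'{\i}a L\'opez and Zarzuela (\cite{AGZ}, Section 1). It is valid in every characteristic.

\begin{lemma}\label{agz}
Let $X\subset K^M$ be a finite union of nonzero linear subspaces whose common intersection is $\{0\}$. Let $\mathcal P$ be the poset of the nonzero intersections of one or more of them. If the order complex of $\mathcal P$ has $\tilde H_{r-1}(\mathcal P;K)\neq0$, then $H^{M-r}_I(R')\neq0$.
\end{lemma}

We call a frame {\it separated} if every $v_k$ is primitive and each of the two monomials of every $B_k$ contains an indeterminate that occurs in no other binomial of the frame.

\begin{theorem}\label{lower}
If $V$ has a separated frame, then $\cd V\geq c+\delta_\ell$ for every prime $\ell\neq\chr K$.
\end{theorem}
\begin{proof}
{\it Reduction to an arrangement.} Let $y_k$ and $x_k$ be indeterminates that occur only in $B_k$, in its first and second monomial, with exponents $\alpha_k$ and $\beta_k$ respectively. Let $Q$ be a positive common multiple of $\ell$ and of all $\alpha_k,\beta_k$. Define $\varphi:K^{2c}\to K^N$ by
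$$y_k=\eta_k^{Q/\alpha_k},\qquad x_k=\xi_k^{Q/\beta_k}\qquad(k=1,\dots,c),$$
all other coordinates being equal to 1. Then $B_k$ pulls back to $\eta_k^Q-\xi_k^Q$.

For $\psi\in\Psi$ we have $\alpha_k\psi_k=0$, so $\Psi$ is contained in $E=(\frac1Q\bz/\bz)^c$. Let $G=E/\Psi$, and let $g_k\in G$ be the class of ${\bf e}_k/Q$. Let $E_S\subset E$ be generated by the ${\bf e}_k/Q$ with $k\in S$.

Suppose that $P=\varphi(\xi,\eta)\in Z$. Then $S=S(P)$ is the set of all $k$ with $\xi_k\neq0$, and $\eta_k=0$ for $k\notin S$. The character $\chi_P$ is the restriction to $\Psi_S=\Psi\cap E_S$ of the character of $E_S$ given by ${\bf e}_k/Q\mapsto\eta_k/\xi_k$. Since $K^*$ is divisible, $\chi_P$ is trivial if and only if this character of $E_S$ comes from a character of $G$. By Lemma \ref{frame},
$$X=\varphi^{-1}(V)=\bigcup_{\chi\in{\rm Hom}(G,K^*)}L_\chi,\qquad L_\chi=\{(\xi,\eta)\mid\eta_k=\chi(g_k)\xi_k\mbox{ for all }k\}.$$

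Put $h_k=(Q/\ell)g_k$. The $h_k$ satisfy the same linear relations as the $v_k$ modulo $\ell$. So they are all nonzero, and they span an $\mathbb{F}_\ell$-vector space $H\subset G$ of dimension $r=c-\delta_\ell$. In particular, for every $k$ there is $\chi$ with $\chi(g_k)\neq1$. Hence the intersection of all $L_\chi$ is $\{0\}$.

Let $\Delta$ be the simplicial complex with facets
$$F_\chi=\{(k,\chi(g_k))\mid k=1,\dots,c\}.$$
The poset of nonzero intersections of the $L_\chi$ is isomorphic to the poset of nonempty intersections of the $F_\chi$. The latter is homotopy equivalent to $\Delta$, by the closure operator that sends a nonempty face to the intersection of the facets containing it. By Lemmas \ref{cd} and \ref{agz}, it suffices to prove that $\tilde H_{r-1}(\Delta;K)\neq0$, for then $\cd V\geq\cd X\geq2c-r=c+\delta_\ell$.

\smallskip\noindent
{\it A cycle.} Renumber so that $h_1,\dots,h_r$ is a basis of $H$. The kernel of $E_{\{1,\dots,r\}}\to G$ has no element of order $\ell$. So its order is prime to $\ell$, and none of its elements has a coordinate equal to $1/\ell$. This means that, for $i\leq r$, the element $h_i$ is not in the subgroup generated by the $g_j$ with $j\leq r$, $j\neq i$. Choose a character $\chi_i$ of $G$ which is trivial on this subgroup and has $\chi_i(h_i)\neq1$.

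For $T\subset\{1,\dots,r\}$ put $\chi_T=\prod_{i\in T}\chi_i$. The $2^r$ faces
$$\sigma_T=\{(i,\chi_T(g_i))\mid i=1,\dots,r\}\subset F_{\chi_T}$$
are the facets of the join of the $r$ two-point sets $\{(i,1),(i,\chi_i(g_i))\}$. This join is a sphere of dimension $r-1$ contained in $\Delta$. Let $\Sigma$ be its fundamental cycle.

\smallskip\noindent
{\it A cocycle.} Let $\rho(k)\in\{1,\dots,r\}$ be the least $j$ such that $h_k$ lies in the span of $h_1,\dots,h_j$. Let $\sigma$ be an ordered face of $\Delta$ with $r$ vertices, whose first components are $k_1,\dots,k_r$. Suppose that $(\rho(k_1),\dots,\rho(k_r))$ is a permutation of $(1,\dots,r)$. Then $h_{k_1},\dots,h_{k_r}$ is a basis of $H$, so all $\chi$ with $\sigma\subset F_\chi$ have the same restriction to $H$. If this restriction is trivial, let $\Omega(\sigma)$ be the sign of the permutation. In all other cases let $\Omega(\sigma)=0$.

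On a simplex $F_\chi$, the cochain $\Omega$ is zero if $\chi$ is nontrivial on $H$. Otherwise it is the pullback under $\rho$ of the top-dimensional orientation cochain of the simplex $\{1,\dots,r\}$. Hence $\Omega$ is a cocycle. The character $\chi_T$ is trivial on $H$ only for $T=\emptyset$, so $\Omega(\Sigma)=\pm1$. Therefore $\Sigma$ is not a boundary.
\end{proof}

\section{The arithmetical rank}
We now combine the bounds, starting with the problem posed in \cite{B1}.

\begin{corollary}\label{corY}
For the variety $Y\subset K^{2n}$ of (\ref{Y}),
$$\ara Y=\cd Y=\left\{\begin{array}{ll}n&\mbox{if $q$ is a power of }\chr K,\\2n-2&\mbox{otherwise.}\end{array}\right.$$
If $q$ is a prime power, this also holds without assumption {\rm(III)}.
\end{corollary}
\begin{proof}
If $q$ is a power of $\chr K$, then $q$-th roots in $K$ are unique, and the $n$ binomials $F,E_{11},\dots,E_{mm}$ define $Y$, as in \cite{B1}, Proposition 1.

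Otherwise $K$ contains at least two $q$-th roots of unity. The section of $Y$ by the hyperplane $z=1$ is a union of closed sets $X_t\subset K^{2n-1}$, one for each $t$ with $t^q=1$. Each is irreducible of positive dimension and contains the origin. At any other point of $X_t$, one of $x_1,\dots,x_{n-2},x_n$ is nonzero, and then the point determines $t$, by (I) or (II). So the $X_t$ meet pairwise only at the origin, and Lemma \ref{cd} gives $\cd Y\geq2n-2$. Proposition \ref{explicit} gives $\ara Y\leq2n-2$.

Now let $q$ be a power of a prime $p$, and drop (III). The lower bounds did not use it. A sufficiently large power $q'\geq q$ of $p$ has the form $ag+dh$ with $g,h\in\bn$. The binomials $F$, $E_{ii}$ $(i<m)$ and $y_n^{q'}-z^{q'/q}x_n^gy_{n-1}^h$ define $Y$ in characteristic $p$. The exponent vectors of $F$ and $E_{11}$ are independent modulo $p$, so $\delta_p\leq n-2$. Lemma \ref{frame} (iii) and Theorem \ref{upper} give $\ara Y\leq2n-2$.
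\end{proof}

The definition in \cite{B1} also admits $b_i=0$, but this case must be excluded from the lower bound stated there. For example, if $n=3$, $b_1=0$ and $\gamma_1=a=d=1$, then $Y$ is the graph of a polynomial map in $x_1,x_3,y_1$. Its arithmetical rank is then 3 over every field.

\begin{corollary}\label{cormain}
Let $V$ be a toric variety of codimension $c$ which is defined in characteristic $p$ by $B_{v_1},\dots,B_{v_c}$. Let $r$ be the rank of $v_1,\dots,v_c$ modulo $p$. Then $\ara V\leq2c-r$ in every characteristic. If these binomials form a separated frame, then
$$\ara V=\cd V=\left\{\begin{array}{ll}c&\mbox{if }\chr K=p,\\2c-r&\mbox{if }\chr K\neq p.\end{array}\right.$$
\end{corollary}
\begin{proof}
We have $\delta_p=c-r$, and $\delta_\ell=0$ for $\ell\neq p$ by Lemma \ref{frame} (iii). Apply Theorems \ref{upper} and \ref{lower}.
\end{proof}

For instance, let $q_1,\dots,q_s$ be powers of $p$, let $b_i\geq1$ and $\gamma_{ij}\geq0$, and consider the simplicial toric variety
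$$x_i=u_i,\qquad y_i=u_i^{b_i}t_1^{\gamma_{i1}}\cdots t_s^{\gamma_{is}},\qquad z_j=t_j^{q_j}\qquad(1\leq i\leq c,\ 1\leq j\leq s).$$
Let $n_i$ be the least positive integer such that all $\mu_{ij}=n_i\gamma_{ij}/q_j$ are integers. Assume that every $n_i>1$, that is, no $y_i$ is a monomial in the $x$'s and $z$'s. The binomials $y_i^{n_i}-x_i^{n_ib_i}\prod_jz_j^{\mu_{ij}}$ define the variety in characteristic $p$ and form a separated frame. In all other characteristics the arithmetical rank is therefore $2c-r$, where $r$ is the rank of $(\mu_{ij})$ modulo $p$.

The next corollary answers the question left open in \cite{B2}.

\begin{corollary}\label{corhigh}
Let $N=2c+1$, $q\geq2$ and $b_i\geq1$. Let $V\subset K^N$ be given by $x_i=u_i$, $y_i=u_i^{b_i}t$ $(i=1,\dots,c)$ and $z=t^q$. Then $\ara V=\cd V$. This number is $c$ if $q$ is a power of $\chr K$, and $N-2$ otherwise.
\end{corollary}
\begin{proof}
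The frame $y_i^q-x_i^{qb_i}z$ is separated. It has $\delta_\ell=c-1$ if $\ell$ divides $q$, and $\delta_\ell=0$ otherwise. Apply Theorems \ref{upper} and \ref{lower} and Proposition \ref{simplicial} (i).
\end{proof}

\begin{corollary}\label{corprimes}
Let $p_1,\dots,p_s$ be distinct primes and let $k_1,\dots,k_s$ be positive integers. There are a simplicial toric variety $V$ and an integer $e$ such that $\ara V=e-k_j$ in characteristic $p_j$, and $\ara V=e$ in all other characteristics.
\end{corollary}
\begin{proof}
Let $V_j$ be a variety as in Corollary \ref{corhigh}, with $q=p_j$ and codimension $k_j+1$. Let $V=V_1\times\cdots\times V_s$. By Lemma \ref{cd},
$$\sum_j\cd V_j=\cd V\leq\ara V\leq\sum_j\ara V_j,$$
and the outer terms are equal. Hence $\ara V=\codim V+\sum_{p_j\neq\chr K}k_j$.
\end{proof}

The frames of the $V_j$ combine to a frame of $V$ with $\delta_{p_j}=k_j$, and with $\delta_\ell=0$ for all other primes. So the bound in Theorem \ref{upper} is attained for any prescribed values of the $\delta_\ell$.

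\begin{corollary}\label{corrange}
Let $p$ be a prime, and let $N,c,e$ be integers with $1\leq c\leq N-2$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] Some simplicial toric variety of codimension $c$ in $N$-space has arithmetical rank $c$ in characteristic $p$ and $e$ in all other characteristics.
\item[(ii)] There are infinitely many such varieties.
\item[(iii)] $c\leq e\leq\min\{2c-1,\,N-2\}$.
\end{itemize}
\end{corollary}
\begin{proof}
Clearly (ii) implies (i). Proposition \ref{simplicial}, applied in a positive characteristic other than $p$, shows that (i) implies (iii).

Assume (iii), and put $m=e-c+1$ and $s=N-c-m$. Then $1\leq m\leq c$ and $s\geq1$. Choose distinct primes $\pi_1,\dots,\pi_{c-m}$ different from $p$, and let $\pi$ be their product. For each $b\geq1$, let $V\subset K^N$ be given by
$$x_i=u_i^\pi,\qquad z_j=t_j^{p\pi},\qquad y_i=u_i^{b\pi}(t_1\cdots t_s)^\pi,\qquad w_k=(u_1t_1^p)^{\pi/\pi_k},$$
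where $1\leq i\leq m$, $1\leq j\leq s$ and $1\leq k\leq c-m$. The binomials
$$y_i^p-x_i^{pb}z_1\cdots z_s,\qquad w_k^{\pi_k}-x_1z_1$$
form a frame of type (b), with $\delta_p=m-1$ and $\delta_\ell=0$ for $\ell\neq p$. By Theorem \ref{upper}, $\ara V=c$ in characteristic $p$, and $\ara V\leq e$ in every characteristic.

Let $\chr K\neq p$. The section of $V$ by $z_1=\cdots=z_s=1$ lies in $K^{c+m}$. It is the union of its $p$ closed subsets defined by $y_i=\zeta x_i^b$ $(i=1,\dots,m)$, where $\zeta^p=1$. Each of them contains a curve through the origin, and any two of them meet only at the origin. Lemma \ref{cd} gives $\ara V\geq c+m-1=e$. Letting $b$ vary, we obtain (ii).
\end{proof}

In the remaining case $c=N-1$ only $e=c$ can occur, because monomial curves are set-theoretic complete intersections in every positive characteristic \cite{BMT}.

When two or more primes $\ell\neq\chr K$ have $\delta_\ell>0$, our bounds need not meet, even for a separated frame. For the variety parametrized by $(u_1,u_2,u_3,t^{30},u_1t^5,u_2t^3,u_3t^2)$ they give $4\leq\ara V\leq5$ in every characteristic, and we do not know the exact value.

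\end{document}
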